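\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ur}{u}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title{A Short Proof of Rigidity for Affine Quotients\\ of Solvable Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baues proved that a compact quotient of a simply connected solvable Lie group
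$G$ by a free and proper affine action of a solvable by finite group is
diffeomorphic to a standard manifold which depends only on its fundamental
group. He assumed that $G$ is nilpotent or that the holonomy lies in a
reductive group. We give a short proof which needs neither assumption. The
smooth rigidity of compact infra-solvmanifolds is a special case.
\end{abstract}

\section{Introduction}

A class of closed aspherical manifolds is smoothly rigid if each homotopy
equivalence between two of its members can be deformed to a diffeomorphism.
Classical examples are flat manifolds \cite{Bieberbach}, solvmanifolds
\cite{Mostow54} and infra-nilmanifolds \cite{LR}. All of these are
infra-solvmanifolds. For this larger class, Farrell and Jones \cite{FJ}
obtained smooth rigidity outside dimension four by topological methods, and
the work of Wilking \cite{Wilking} settled all dimensions geometrically.

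Baues \cite{Baues} explained these results by means of linear algebraic
groups. He attached a standard manifold to each torsion-free virtually
polycyclic group, and he showed that many quotients of solvable Lie groups by
affine actions, isometric or not, are standard. The purpose of this paper is
to give a simpler proof of his theorem. We show that the action lifts to a
unipotent group, and that one coset in that group is an invariant
cross-section. The same cross-section argument, applied to a product, shows
that the standard manifold is unique. No restriction on the holonomy arises
along the way.

\paragraph{Affine quotients and standard manifolds}
For a Lie group $G$, the group $\Aff(G)=G\rtimes\Aut(G)$ acts on $G$ by
$(g,\phi)\cdot x=g\,\phi(x)$. The projection to $\Aut(G)$ is denoted by
$\hol$. A subgroup $\Delta\le\Aff(G)$ which acts properly is closed, hence a
Lie group, and we write $\Delta_0$ for its identity component. If $G$ is
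connected, simply connected and solvable, $\Delta$ is closed and torsion-free,
and $\hol(\Delta)$ has compact closure, then $\Delta\backslash G$ is called an
\emph{infra-solvmanifold}.

The \emph{rank} of a virtually polycyclic group is its Hirsch length. The
following notions are those of \cite[\S 2.2, \S 3.1]{Baues}.

\begin{definition}\label{hull}
Let $\Gamma$ be torsion-free and virtually polycyclic. A \emph{real algebraic
hull} for $\Gamma$ is a real algebraic group $H$, with unipotent radical $U$,
together with an embedding $\Gamma\le H$ such that
\begin{itemize}
\item[i)] $\Gamma$ is discrete and Zariski-dense in $H$,
\item[ii)] the centralizer of $U$ lies in $U$, and likewise for complex
points,
\item[iii)] $\dim U=\rank\Gamma$.
\end{itemize}
A maximal reductive subgroup $T\le H$ gives a splitting $H=U\rtimes T$ and an
affine action of $H$ on $U=H/T$. The quotient $\Gamma\backslash U$ is called a
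\emph{standard $\Gamma$-manifold}.
\end{definition}

We do not assume that hulls exist, that they are unique, or that
$\Gamma\backslash U$ is a manifold. What we need of these facts is proved
below.

\paragraph{Main results}
We prove:

\begin{theorem}\label{main}
Let $G$ be a connected, simply connected solvable Lie group. Suppose that a
solvable by finite subgroup $\Delta\le\Aff(G)$ acts freely and properly on
$G$, and that $M=\Delta\backslash G$ is compact. Then
$\Gamma=\Delta/\Delta_0$ is torsion-free and virtually polycyclic, and it has
a real algebraic hull. For every hull $U\rtimes T$ of $\Gamma$ there is a
$\Gamma$-equivariant diffeomorphism $\Delta_0\backslash G\to U$. In
particular, $M$ is diffeomorphic to every standard $\Gamma$-manifold.
\end{theorem}

This contains the main theorem of \cite[Theorem 1.3]{Baues}, which has the
additional hypothesis that $G$ is nilpotent or that $\hol(\Delta)$ lies in a
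reductive subgroup of $\Aut(G)$. As far as we know, the statement without this
hypothesis is new. It has the following consequences.

\begin{corollary}\label{rigid}
The manifolds $M$ in Theorem \ref{main} are aspherical and form a smoothly
rigid class.
\end{corollary}

\begin{corollary}\label{infra}
Compact infra-solvmanifolds belong to this class. Hence they are diffeomorphic
to standard manifolds, and they are smoothly rigid.
\end{corollary}

Conversely, standard manifolds are infra-solvmanifolds
\cite[Theorem 1.2]{Baues}. We neither use nor reprove this. Together with
Theorem \ref{main}, it shows that the class of affine quotients proposed for
study in the introduction of \cite{Baues} contains no manifolds other than
infra-solvmanifolds.

\paragraph{Remarks on earlier work}
The proof in \cite{Baues} passes from $G$ to a nilpotent group by using the
algebraic hull of $G$, the extension of automorphisms to this hull, and the
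algebraic structure on its automorphism group from \cite{GP}. The nilpotent
case then rests on a bound for the dimension of the unipotent radical of a
Zariski closure (compare \cite[Lemma 4.36]{Rag}), and on the theory of hulls
of polycyclic groups \cite{Mostow70}. None of these tools is used here. Our
reduction to a nilpotent group consists in taking the kernel of a retraction,
and the hull of $\Gamma$ is read off from the given action.

Several of our ideas are borrowed. The kernel just mentioned is a form of the
nilshadow; see \cite{Auslander}. Lemma \ref{cocompact} is known. Its first
assertion is due to Dekimpe and Petrosyan \cite[Lemma 2.6]{DP}, and its second
is essentially in the proofs of \cite[Lemma 2.8]{DP} and
\cite[Proposition 2.3]{Tomanov}. We include a proof. The closest predecessor
of Proposition \ref{section} is \cite[Lemmas 2.5 and 2.7]{DP}, where
properness and a dimension count show that the unipotent radical acts simply
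transitively for an \emph{algebraic} crystallographic action. Such arguments
go back to \cite{FG,GH} and also appear in \cite{BD,Baues}. Actions whose
unipotent part consists of translations were studied by Der\'e \cite{Dere}.
Dividing by the unipotent radical of the Zariski closure of $\Delta_0$ follows
\cite[\S 3.2]{Baues}, and comparing two hulls through the diagonal follows
\cite[Lemma 4.41]{Rag} and \cite[Appendix A]{Baues}.

What we add is the model of Proposition \ref{model}, which absorbs the
unipotent part of the holonomy into the group, and the cross-section form of
Proposition \ref{section}. The latter applies to actions which are not
algebraic, and to non-discrete groups, and it yields both existence and
uniqueness.

\paragraph{Plan of the paper}
In \S\ref{splittings} we list the standard facts which we use, and we
construct the unipotent model of an affine action. In \S\ref{standard} we find
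the invariant cross-section and derive Theorem \ref{main} and its corollaries.

\section{Splittings and unipotent models}\label{splittings}

A real algebraic group is a Zariski-closed subgroup $H$ of some
$\GL_n(\bbR)$, and $H^0$ denotes its Zariski identity component. A
\emph{$d$-subgroup} is a Zariski-closed subgroup all of whose elements are
semisimple. Lie algebras are denoted by the corresponding gothic letters. If
$G$ is a connected, simply connected Lie group, then $\Aut(G)=\Aut(\lie g)$ is
a real algebraic group.

\subsection{Standard facts}

The proof of Theorem \ref{main} uses the following results.

\begin{itemize}
\item[(A)] The unipotent real algebraic groups are the connected, simply
connected nilpotent Lie groups $U$, with the algebraic structure given by the
diffeomorphism $\exp\colon\lie u\to U$. The connected Lie subgroups of $U$ are
the same as its Zariski-closed subgroups. They are the sets $\exp\lie v$, for
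subalgebras $\lie v\le\lie u$. Discrete subgroups of $U$ are finitely
generated. See \cite[Chapter II]{Rag}.

\item[(B)] Let $H$ be a solvable by finite real algebraic group. Its unipotent
elements form a Zariski-closed normal subgroup $\ur(H)$, the unipotent
radical. There is a $d$-subgroup $T$ with $H=\ur(H)\rtimes T$, and $T^0$ is
abelian. Every $d$-subgroup of $H$ is conjugate into $T$ by an element of
$\ur(H)$. Thus the conjugates of $T$ are the maximal $d$-subgroups, that is,
the maximal reductive subgroups. See \cite{Mostow56} and \cite[\S 10]{Borel}.

\item[(C)] Under an algebraic homomorphism $H\to H'$ of such groups, the
Zariski closure of the image of a $d$-subgroup is a $d$-subgroup. The group
$\ur(H)$ is mapped into $\ur(H')$, and onto $\ur(H')$ if the image of $H$ is
Zariski-dense. See \cite[\S\S 1, 4]{Borel}.

\item[(D)] If the fundamental group of a closed aspherical manifold is
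virtually polycyclic, then its rank is the dimension of the manifold. Both
numbers equal the cohomological dimension of a polycyclic subgroup of finite
index. See \cite[\S 8.8]{Gruenberg} and \cite[VIII.8]{Brown}.
\end{itemize}

When we speak of a \emph{splitting} $H=W\rtimes T$, we always mean one as in
(B). The group $H$ then acts on $W=H/T$ by
\[
 (wt)\cdot v=w\,tvt^{-1}\qquad (v,w\in W,\ t\in T).
\]
By (B), every $d$-subgroup of $H$ has a fixed point on $W$.

If $U$ is unipotent, then $\Aff(U)$ is a real algebraic group. An \emph{affine
subspace} of $U$ is a coset $Vy$ of a connected Lie subgroup $V$. Since
$yV=(yVy^{-1})y$, left cosets give the same notion, and $\Aff(U)$ permutes the
affine subspaces.

\subsection{Zariski-dense subgroups}

\begin{lemma}\label{cocompact}
Let $H=W\rtimes T$ be a splitting, and let $\Lambda\le H$ be a Zariski-dense
subgroup. Then $W=\Lambda\cdot C$ for some compact set $C\subset W$. If
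$\Lambda$ is a connected Lie subgroup, then it acts transitively on $W$.
\end{lemma}

\begin{proof}
Replacing $H$ by $H^0=W\rtimes T^0$ and $\Lambda$ by $\Lambda\cap H^0$, we may
assume that $T$ is abelian. We use induction on $\dim W$, and we repeatedly
use a simple remark. A Zariski-dense subgroup of a vector group contains a
basis, so it is cocompact; if it is a connected Lie subgroup, it is the whole
group.

If $\Lambda$ is abelian, then so is $H=W\times T$. In this case $\Lambda$ acts
on the vector group $W$ by translations, through its Zariski-dense projection
to $W$, and the remark applies.

Otherwise let $\Lambda'$ be the last non-trivial term of the derived series of
$\Lambda$. It is abelian and lies in $W$. Its Zariski closure $V$ is therefore
a non-trivial vector group. It is normalized by $\Lambda$, hence by $H$. By
the remark, $V=\Lambda'C_1$ with $C_1$ compact. By induction, applied to
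$H/V=(W/V)\rtimes T$, there is a compact set $C_2\subset W$ with
\[
 W=\Lambda\cdot(VC_2)=\Lambda\cdot(C_1C_2).
\]
If $\Lambda$ is a connected Lie subgroup, then so are $\Lambda'$ and the image
of $\Lambda$ in $H/V$, and we may take $C_1=C_2=\{1\}$.
\end{proof}

\subsection{Lifting an affine action to a unipotent group}

\begin{proposition}\label{model}
Let $G$ be a connected, simply connected solvable Lie group, and let
$A\le\Aut(G)$ be Zariski-closed and solvable by finite. Then there exist a
real algebraic group with a splitting $L=U\rtimes D$, a Lie homomorphism
$\rho\colon G\rtimes A\to L$, and a $(G\rtimes A)$-equivariant submersion
$p\colon U\to G$ whose fibres are affine subspaces.
\end{proposition}

\begin{proof}
Choose a splitting $A=N\rtimes S$ and put $E=G\rtimes N$. This is a connected,
simply connected solvable Lie group, and $G\rtimes A=E\rtimes S$. Let
$c\colon E\rtimes S\to\Aut(E)$ be given by conjugation, and let $B$ be the
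Zariski closure of its image. Then $B$ is solvable by finite. The restriction
of $c$ to $A$ is algebraic, because $A$ acts on $\lie e=\lie g\oplus\lie n$ by
the sum of its given representation and its adjoint representation. By (B) and
(C), we have $c(N)\le\ur(B)$, and there is a splitting $B=\ur(B)\rtimes D$
with $c(S)\le D$. Put
\[
 L=E\rtimes D\le\Aff(E),\qquad
 \rho(es)=(e,c(s))\quad(e\in E,\ s\in S).
\]

Conjugation on $E$ defines a homomorphism $L\to B$, $(e,d)\mapsto c(e)d$.
Composing it with the projection $B\to D$ gives a retraction $L\to D$. Let $U$
be its kernel, so that $L=U\rtimes D$ as Lie groups. Since $D$ is the
stabilizer of $1\in E$, the map
\[
 o\colon U\to E,\qquad u\mapsto u\cdot1,
\]
is an $L$-equivariant diffeomorphism. In particular, $U$ is connected and
simply connected.

The image of $U$ in $L/E=D$ is connected, hence abelian. Therefore
$[\lie u,\lie u]\subset\lie e$. By its definition, $U$ acts unipotently on
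$\lie e$. So, for $Z\in\lie u$, the operator $\ad Z$ maps $\lie u$ into
$\lie e$ and is nilpotent on $\lie e$. By Engel's theorem, $U$ is nilpotent.
The differential of $o$ at $1$ is an isomorphism $\lie u\to\lie e$ of
$D$-modules, so $D$ is also a $d$-subgroup of $\Aut(U)$. This makes $L$ a
Zariski-closed subgroup of $\Aff(U)$, with splitting $L=U\rtimes D$.

Finally, let $q\colon E\to G$ be the orbit map $e\mapsto e\cdot1$ for the
inclusion $E\le\Aff(G)$. It is a submersion with $q^{-1}(1)=N$. It is
equivariant because $S$ fixes $1\in G$:
\[
 q(\rho(es)\cdot e')=ese's^{-1}\cdot1=es\cdot q(e').
\]
Put $p=q\circ o$. Since $c(N)\le\ur(B)$, we have $N\le U$, and $o$ is the
identity on $N$. Hence $p^{-1}(1)=N$. By equivariance, every fibre
$p^{-1}(g)=\rho(g)\cdot N$ is an affine subspace of $U$.
\end{proof}

\section{Affine quotients are standard}\label{standard}

\subsection{An invariant cross-section}

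The next proposition rests on the fact that two affine subspaces with a
non-empty compact intersection meet in a single point, and have no common
tangent direction there.

\begin{proposition}\label{section}
Let a Lie group $\Delta$ act smoothly, freely and properly on a contractible
manifold $X$, with compact quotient. Let $L=U\rtimes D$ be a splitting,
$\rho\colon\Delta\to L$ a Lie homomorphism, and $p\colon U\to X$ a
$\Delta$-equivariant submersion whose fibres are affine subspaces. Let
$H=W\rtimes T$ be a splitting of the Zariski closure of $\rho(\Delta)$.

Then $W\le U$, and there is an $H$-invariant coset $Y=Wx\subset U$ such that
$w\mapsto wx$ is an $H$-equivariant diffeomorphism $W\to Y$, and $p$ restricts
to a diffeomorphism $Y\to X$.
\end{proposition}

\begin{proof}
By (B), we have $W\le U$, and $T$ fixes a point $x\in U$. The $H$-orbit of $x$
is then $Y=Wx$, and the orbit map identifies $W=H/T$ with $Y$. Because $p$ is
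equivariant, $\Delta$ acts freely and properly on $Y$. By Lemma
\ref{cocompact}, $Y=\Delta\cdot C$ with $C$ compact.

Let $y\in Y$, and write the fibre of $p$ through $y$ as $Vy$. Since $\Delta$
acts properly on $X$, the set
$\Sigma=\{\delta\in\Delta\mid p(y)\in\delta\cdot p(C)\}$ is compact. The
closed set $Y\cap Vy$ lies in $\Sigma\cdot C$, so it is compact too. On the
other hand, by (A),
\[
 Y\cap Vy=(W\cap V)\,y=\exp(\lie w\cap\lie v)\,y .
\]
It follows that $\lie w\cap\lie v=0$. As $y$ was arbitrary, this says that
$p|_Y$ is injective and is an immersion.

Now $p|_Y$ is a morphism of principal $\Delta$-bundles with contractible total
spaces. By their homotopy sequences, it induces a homotopy equivalence
$\Delta\backslash Y\to\Delta\backslash X$ of closed connected manifolds. The
dimension of such a manifold is the top degree of its homology mod $2$. Hence
$\dim Y=\dim X$, and $p|_Y$ is an open embedding. Its image is invariant and
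projects to a compact subset of $\Delta\backslash X$, so it is also closed.
Therefore $p(Y)=X$.
\end{proof}

\subsection{The hull of an affine action}

\begin{proposition}\label{existence}
Under the assumptions of Theorem \ref{main}, the group $\Gamma$ is
torsion-free and virtually polycyclic. It has a real algebraic hull
$H_1=U_1\rtimes T_1$ such that $U_1$ is $\Gamma$-equivariantly diffeomorphic
to $\Delta_0\backslash G$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{model} to the Zariski closure $A$ of $\hol(\Delta)$.
Then apply Proposition \ref{section} with $X=G$, which is diffeomorphic to a
Euclidean space. We obtain a Lie homomorphism
$\rho\colon\Delta\to H=W\rtimes T$ with Zariski-dense image, and a
$\Delta$-equivariant identification of $G$ with $W$.

Let $K$ be the Zariski closure of $\rho(\Delta_0)$. It is normal in $H$, and
so is $V=\ur(K)=K\cap W$. Some maximal $d$-subgroup of $K$ fixes a point of
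$W$. Conjugating it by elements of $H$, we see that each $w\in W$ is fixed by
a maximal $d$-subgroup $T_w$ of $K$. Lemma \ref{cocompact}, applied to $K$,
gives $\rho(\Delta_0)T_w=K=VT_w$. Hence
\[
 \Delta_0\cdot w=Vw\qquad\text{for all } w\in W .
\]
So $\Delta_0\backslash G$ is identified, as a smooth manifold, with the
unipotent group $U_1=W/V$. In particular, $\Gamma$ acts freely and properly
discontinuously on $U_1$ with quotient $M$. Thus $M$ is aspherical and
$\pi_1(M)=\Gamma$.

The group $H$ acts affinely on $U_1$. Let $T_1$ be the Zariski closure of the
image of $T$ in $\Aut(U_1)$, and put $H_1=U_1\rtimes T_1\le\Aff(U_1)$. By (C),
this is a splitting. The image of $H$ is Zariski-dense in $H_1$, and
$\Delta_0$ acts trivially on $U_1$. Therefore $\Gamma$ embeds in $H_1$ as a
Zariski-dense subgroup, which is discrete because it acts properly
discontinuously. This is condition i) of Definition \ref{hull}.

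Finite subgroups of $H_1$ are $d$-subgroups and have fixed points, so $\Gamma$
is torsion-free. By (A), $\Gamma\cap U_1$ is a finitely generated nilpotent
group. The quotient $\Gamma/(\Gamma\cap U_1)$ embeds in $T_1$, so it is
abelian by finite, and it is finitely generated because $M$ is compact. Hence
$\Gamma$ is virtually polycyclic. Now (D) gives
$\rank\Gamma=\dim M=\dim U_1$, which is iii).

If $ut\in H_1$ centralizes $U_1$, then $t=\Ad(u)^{-1}$ in $\Aut(\lie u_1)$.
This element is both semisimple and unipotent, so $t=1$. The same argument
applies to complex points, which proves ii).
\end{proof}

\subsection{Comparison of hulls and smooth rigidity}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H_1$ be the hull from Proposition \ref{existence}, and let
$H_2=U_2\rtimes T_2$ be any hull for $\Gamma$. It remains to find a
$\Gamma$-equivariant diffeomorphism $U_1\to U_2$.

Apply Proposition \ref{section} to the diagonal embedding of $\Gamma$ in
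$L=H_1\times H_2$, with $X=U_1$ and with the first projection
$p\colon U_1\times U_2\to U_1$. We obtain a $\Gamma$-invariant coset $Y=Wx$
which projects diffeomorphically onto $U_1$. Here $W\le U_1\times U_2$ is the
unipotent radical of the Zariski closure of $\Gamma$ in $L$.

Since $\Gamma$ is Zariski-dense in $H_2$, the second projection maps $W$ onto
$U_2$, by (C). Its kernel is connected by (A), and
\[
 \dim W=\dim U_1=\rank\Gamma=\dim U_2 .
\]
So $W\to U_2$ is an isomorphism, and $Y$ projects diffeomorphically onto $U_2$
as well. Thus $Y$ is the graph of the required diffeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
Asphericity was shown in Proposition \ref{existence}. Let $M$ and $M'$ be as
in Theorem \ref{main}, and let $\phi\colon\Gamma\to\Gamma'$ be an isomorphism
of their fundamental groups. A hull $U\rtimes T$ for $\Gamma'$ is, by means of
$\phi$, also a hull for $\Gamma$. Theorem \ref{main} identifies both universal
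covers equivariantly with $U$. This gives a diffeomorphism $M\to M'$ which
induces $\phi$. Maps between aspherical manifolds which agree on fundamental
groups are homotopic, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{infra}]
Let $\Delta\backslash G$ be a compact infra-solvmanifold, and let $Q$ be the
compact closure of $\hol(\Delta)$. The closed subgroup $\Delta\le G\rtimes Q$
acts properly on $G=(G\rtimes Q)/Q$. Its stabilizers are compact and
torsion-free, hence trivial.

We must check the known fact that $\Delta$ is solvable by finite. The Lie
algebra of a Levi subgroup of $\Delta_0$ embeds in $\lie q$. This Levi
subgroup is therefore compact, hence trivial, and $\Delta_0$ is solvable. We
now use a theorem of Auslander \cite[Theorem 8.24]{Rag}: if $R$ is a closed
connected solvable normal subgroup of a Lie group $P$, and $\Delta\le P$ is
closed with $\Delta_0$ solvable, then the closure of the image of $\Delta$ in
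$P/R$ has solvable identity component. With $P=G\rtimes Q$ and $R=G$, it shows
that the compact group $Q$ is solvable by finite. Hence so is $\Delta$.
\end{proof}

\end{document}
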